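\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Fact}[1]{\par\smallskip\noindent\textbf{Fact #1.} }
\newcommand{\Claim}[1]{\par\smallskip\noindent\textbf{Claim #1.} }
\newcommand{\qedclaim}{\hfill$\triangle$\par\smallskip}
\newcommand{\Tmix}{\tau_{\mathrm{mix}}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Rapid Mixing for 2-Orientations\\
of Low Degree Quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The face flip Markov chain on the 2-orientations of a plane
quadrangulation repeatedly reverses a random directed four-cycle.
Felsner and Heldt proved that it mixes in $O(n^8)$ steps when all inner
vertices have degree at most 4. Their proof passes through two auxiliary
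chains, path coupling, and a comparison theorem.

We give a direct proof that needs none of these. A count of clockwise
edges and the FKG inequality yield an isoperimetric inequality for
increasing functions, and this shows that the face flip chain itself
contracts. The bound improves to $O(n^6\log n)$ if the chain proposes
only essential four-cycles, and to $O(n^7\log n)$ if it proposes all
four-cycles.
\end{abstract}

\section{Introduction}

An $\alpha$-orientation of a graph directs the edges so that each vertex
$v$ is the tail of exactly $\alpha(v)$ of them. For a plane graph these
orientations form a distributive lattice~\cite{Pro93,Fel04}. The random
walk on the diagram of this lattice is called the up-down chain or the
face flip chain. It is a natural sampler for structures such as Eulerian
orientations, Schnyder woods, and separating decompositions.

Polynomial bounds on its mixing time go back to the \emph{tower moves}
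of Luby, Randall and Sinclair~\cite{LRS95}. Towers were used by
Fehrenbach and R\"uschendorf~\cite{FR04} for the square grid, by
Creed~\cite{Cre09} for the triangular grid, and by Miracle, Randall,
Streib and Tetali~\cite{MRST16} for triangulations of degree at most~6.
Felsner and Heldt~\cite{FH16} treated the chain $M_2$ on 2-orientations
of quadrangulations. They gave examples where it mixes slowly, and they
proved the following positive result~\cite[Theorem~5]{FH16}: if $Q$ has
$n$ vertices and its inner vertices have degree at most 4, then
$\Tmix(M_2)\in O(n^8)$.

Their proof, the only one known to us, has several stages. It enlarges
$M_2$ to a tower chain and analyzes a coupling of this chain case by
case. It then slows the tower chain down, so that the path coupling
theorem of Dyer and Greenhill~\cite{DG98} applies, and transfers the
bound back to the tower chain. Finally it returns to $M_2$ by the
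comparison theorem of Randall and Tetali~\cite{RT00}.

In this paper we reprove the positive result, with a better bound,
without leaving the chain~$M_2$. The main observation concerns a single
orientation rather than a coupled pair: a signed count of its towers is
an increasing function on the lattice. By the FKG inequality, this
controls the correlation of any increasing function with an edge on the
boundary. Fixing the faces one at a time from the outside then gives an
isoperimetric inequality, and the mixing time follows in a few lines.
The FKG inequality is the only nonelementary result that we quote.

Several ingredients are borrowed. Potentials come
from~\cite{Pro93,Fel04}. Our towers are those of~\cite{FH16}, and
Lemmas~\ref{lem:cells}--\ref{lem:reverse} are variants of facts used
there, which we prove afresh. The signed count is, up to a constant
factor, the expected change of rank in a step of their tower chain. For
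such drift computations in dimer models see Laslier and
Toninelli~\cite{LT15}. The induction in Section~\ref{ssec:ineq} resembles
that of Feder and Mihail~\cite{FM92} for balanced matroids, with positive
in place of negative correlation. The monotone coupling is that of Propp
and Wilson~\cite{PW96}, and the fact that a monotone chain started at the
top has an increasing density is used by Peres and Winkler~\cite{PW13}.
Correlation inequalities enter mixing proofs in other ways
in~\cite{FHRW24,FF25}.

\section{Preliminaries}

We first identify the cycles that can be flipped. Then we encode
2-orientations by potentials and describe the Markov chain in these
terms. No degree bound is needed in this section.

\subsection{2-orientations and essential cycles}

Let $Q$ be a \emph{quadrangulation} with $n$ vertices, i.e., a simple
plane graph in which every face is bounded by a four-cycle. It is
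bipartite and has $2n-4$ edges. Fix two opposite vertices $s,t$ of the
outer face. In a \emph{2-orientation} all other vertices have
outdegree~2. Hence $s$ and $t$ are sinks, the other two outer vertices
point only to $s$ and $t$, and directed cycles contain only inner
vertices. Let $\Omega$ be the set of 2-orientations.

The edges on which two 2-orientations disagree have equal indegree and
outdegree at every vertex, so they split into directed cycles. Reversing
a directed cycle does not affect reachability. Therefore all
2-orientations have the same strong components, and edges between
different components never change direction. We regard each strong
component $K$ as a plane graph on its own, ignoring the rest of $Q$, and
call its bounded faces \emph{cells}. The boundaries of the cells are the
\emph{essential cycles} of~\cite{FH16}.

\begin{lemma}\label{lem:cells}
Every cell is bounded by a four-cycle, and every directed four-cycle of
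a 2-orientation bounds a cell.
\end{lemma}

\begin{proof}
Let $F$ be a bounded face of a connected subgraph $H$ of $Q$, with a
boundary walk of length~$\ell$. Suppose that $p$ vertices, $q$ edges and
$r$ faces of $Q$ lie in the open region $F$. From $p-q+r=1$ and
$4r=2q+\ell$ we get $q=2p+\ell/2-2$. Each of the $p$ vertices has
outdegree~2, so exactly $\ell/2-2$ edges in $F$ have their tail in $H$.

If $H$ is a directed four-cycle, this number is 0. No edge inside $H$
can then be reached from~$H$, so $H$ bounds a face of its strong
component.

Now let $H$ be a strong component, and suppose that an edge $(v,w)$ in
$F$ has $v\in H$. Since this edge is not in $H$, there is no directed
path from $w$ to $H$. The set $W$ of vertices reachable from $w$ thus
lies in $F$ and spans $2|W|$ edges, too many for a simple bipartite
planar graph. Hence $\ell=4$. As $H$ has no bridge, the boundary of $F$
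is a four-cycle.
\end{proof}

An edge is a side of at most two cells, so there are fewer than $n$
cells.

\subsection{The lattice of potentials}

Let $e$ be a side of a cell $f$, and let $f'$ be the face of the same
component on the other side of~$e$. It is a cell or the outer face of
the component. The edge $e$ is \emph{clockwise for $f$} if $f$ lies to
its right, and \emph{counterclockwise for $f$} otherwise. In a
2-orientation $x$ put $\chi_x(f,e)=0$ in the first case and
$\chi_x(f,e)=1$ in the second.

Fix a reference 2-orientation $o$. Every 2-orientation $x$ arises from
$o$ by reversing edge-disjoint directed cycles. Let the \emph{potential}
$x(f)$ be the number of clockwise minus the number of counterclockwise
cycles among them that belong to the component of $f$ and enclose $f$.
Outer faces have potential 0. Then
\begin{equation}\label{eq:pot}
  \chi_x(f,e)=\chi_o(f,e)+x(f)-x(f').
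\end{equation}
The dual of each component is connected, so \eqref{eq:pot} determines
the potential. Conversely, take an integer function on the cells for
which the right side of~\eqref{eq:pot} is always 0 or 1. It defines an
orientation, and this has the same outdegrees as $o$, because potential
differences sum to zero around a vertex.

We identify 2-orientations with their potentials. Since $\Omega$ is
defined by bounds on differences, it is closed under pointwise minimum
and maximum. So it is a distributive lattice, with a least element
$\hat0$ and a greatest element $\hat1$. We have $x+\one_f\in\Omega$
exactly if $f$ is clockwise in $x$, i.e., all its sides are clockwise
for it. Passing from $x$ to $x+\one_f$ is the \emph{flip} of $f$, which
reverses its four sides. Reflecting the plane exchanges clockwise with
counterclockwise and reverses the order of~$\Omega$. We refer to this as
\emph{mirror symmetry}.

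The \emph{rank} of $x$ is $\rho(x)=\sum_f\,(x(f)-\hat0(f))$.
By~\eqref{eq:pot}, the function $x-\hat0$ changes by at most 1 across an
edge, and it vanishes on outer faces. Hence $0\le\rho(x)\le n^2$.

A function $g$ on a lattice is \emph{increasing} if $x\le y$ implies
$g(x)\le g(y)$. We use the FKG inequality~\cite{FKG71} for the uniform
distribution.

\Fact{FKG} If $g$ and $h$ are increasing functions on a finite
distributive lattice $L$, and $\bar g$ is the mean of $g$, then
$\sum_{x\in L}(g(x)-\bar g)\,h(x)\ge0$.

\subsection{The Markov chain and its mixing time}

A step of $M_2$ picks a uniformly random member of a list of $N$
four-cycles and, if it is directed, reverses it with probability $1/2$.
The list may consist of the essential cycles, so that $N<n$. It may also
consist of all four-cycles. Then $N\le\frac12\binom{2n-4}{2}<n^2$, since
a four-cycle of a bipartite graph is determined by either of its two
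pairs of opposite edges.

By Lemma~\ref{lem:cells} a step can also be described as follows. Pick a
cycle from the list and a random sign. If the cycle bounds a cell $f$
and $x\pm\one_f\in\Omega$, move there, and otherwise stay at $x$. The
transition matrix $P$ is symmetric, so the uniform distribution is
stationary. The \emph{mixing time} $\Tmix$ is the least $t$ such that
every $P^t(x,\cdot)$ is within total variation distance $1/4$ of the
uniform distribution.

\Fact{M} If the same cycle and sign are used in two states $x\le y$,
then the new states are again in this order.
\smallskip

Indeed, with the sign $+$ the order is only at risk if $x$ moves to
$x+\one_f$ and $x(f)=y(f)$. But then $y+\one_f=\max(y,x+\one_f)\in\Omega$,
so $y$ moves as well. The sign $-$ is symmetric.

\section{Rapid mixing for 2-orientations}

From now on the inner vertices of $Q$ have degree at most 4.

\begin{theorem}\label{thm:main}
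Let $Q$ be a plane quadrangulation with $n$ vertices whose inner
vertices have degree at most 4. Then
\[
  \Tmix(M_2)\le\big\lceil 4Nn^5\ln(4n^2)\big\rceil .
\]
This is $O(n^6\log n)$ for the list of essential cycles and
$O(n^7\log n)$ for the list of all four-cycles.
\end{theorem}

The proof rests on Proposition~\ref{prop:iso} below. To allow an
induction we work in the following setting. Choose a set $D$ of cells
and call them \emph{free}. All other cells and the outer faces of the
components are \emph{fixed}. Let $L\subseteq\Omega$ consist of all
2-orientations that have the same potentials as a given one on the fixed
faces. This is a sublattice of $\Omega$. For an increasing function $g$
on $L$ let
\[
  I_L(g)=\sum\big(g(x+\one_f)-g(x)\big),
\]
where the sum ranges over all flips $x\to x+\one_f$ within $L$. All its
terms are nonnegative.

\subsection{Towers}

Let $\kappa_x(f)$ be the number of sides of the cell $f$ that are
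counterclockwise for $f$ in $x$. If $\kappa_x(f)=1$, we call that side
the \emph{blocking edge} of $f$ and say that $f$ is \emph{blocked} by
the face beyond it. The degree bound is used only in the next lemma.

\begin{lemma}\label{lem:blocked}
If $f$ is blocked by a cell $f'$, then $f'$ is clockwise or blocked.
There is no cyclic sequence of cells in which each is blocked by the
next.
\end{lemma}

\begin{proof}
Let $e=(u,v)$ be the blocking edge of $f$. Both sides of $f$ at $u$
leave $u$, and both sides of $f$ at $v$ enter $v$. Since $u$ has
outdegree 2 and $v$ has indegree at most 2, all other edges at $u$ enter
$u$ and all other edges at $v$ leave $v$. By strong connectivity, $u$
and $v$ each have such another edge in their component. So the two sides
of $f'$ adjacent to $e$ are not sides of $f$, and together with $e$ they
form a directed path. As $e$ is clockwise for $f'$, so is the whole
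path. Hence $\kappa_x(f')\le1$.

The blocking edges of a cyclic sequence would all cross a cycle of the
dual in the same direction. They would form a directed cut in a strong
component, which is impossible.
\end{proof}

An \emph{up-tower} of $x\in L$ is a sequence $T=(f_1,\dots,f_k)$ of
distinct free cells such that $f_k$ is clockwise and $f_i$ is blocked by
$f_{i+1}$ for all $i<k$. \emph{Down-towers} are defined by mirror
symmetry, see Figure~\ref{fig:tower}. A tower has \emph{weight} $w(T)=2$
if $k=1$ and weight $w(T)=1$ otherwise.

Start at a free blocked cell and keep crossing blocking edges. By
Lemma~\ref{lem:blocked} the walk reaches either a free clockwise cell or
a fixed face, and we stop it there. In the first case it is the unique
up-tower starting at the given cell. In the second case there is no such
tower, and we call the given cell \emph{stuck}.

\begin{figure}[htb]
\centering
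\begin{tikzpicture}[scale=1.15,>=stealth,thick,
    a/.style={->,shorten >=2pt,shorten <=2pt}]
  \foreach \i in {1,2,3}{
    \draw[a] (\i-1,1)--(\i,1); \draw[a] (\i,0)--(\i-1,0);
    \draw[a] (\i-1,0)--(\i-1,1); \node at (\i-0.5,0.5) {$f_\i$};}
  \draw[a] (3,1)--(3,0);
  \node at (4,0.5) {$\longleftrightarrow$};
  \begin{scope}[xshift=5cm]
    \foreach \i in {1,2,3}{
      \draw[a] (\i,1)--(\i-1,1); \draw[a] (\i-1,0)--(\i,0);
      \draw[a] (\i,0)--(\i,1); \node at (\i-0.5,0.5) {$f_\i$};}
    \draw[a] (0,1)--(0,0);
  \end{scope}
\end{tikzpicture}
\caption{An up-tower $(f_1,f_2,f_3)$ and the down-tower $(f_3,f_2,f_1)$
obtained by flipping its cells.\label{fig:tower}}
\end{figure}

\begin{lemma}\label{lem:reverse}
The cells of an up-tower $T=(f_1,\dots,f_k)$ can be flipped in the order
$f_k,\dots,f_1$. Just before the flip of $f_i$, the sequence
$(f_1,\dots,f_i)$ is an up-tower. Just after it, $(f_k,\dots,f_i)$ is a
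down-tower.
\end{lemma}

\begin{proof}
An edge shared by two cells of $T$ is counterclockwise for one of them,
so it is the blocking edge between some $f_j$ and $f_{j+1}$. We use
downward induction on $i$. When its turn comes, $f_i$ is clockwise and
$f_{i+1}$ is counterclockwise. The flip makes $f_i$ counterclockwise. It
gives $f_{i+1}$ a single clockwise side, the one shared with $f_i$. It
also reverses the blocking edge of $f_{i-1}$, which makes that cell
clockwise. No other cell of $T$ is affected. (Statements about $f_0$ and
$f_{k+1}$ are to be ignored.)
\end{proof}

Write $\one_T=\sum_i\one_{f_i}$. By the case $i=1$ of the lemma, the
reversed sequence is a down-tower of $x+\one_T$. This is a weight
preserving bijection between the up-towers and the down-towers of the
states in $L$. Its inverse is given by mirror symmetry.

\subsection{An inequality for increasing functions}\label{ssec:ineq}

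A \emph{boundary edge} is an edge $e$ between a free cell $f$ and a
fixed face. Put $\chi_e(x)=\chi_x(f,e)$. By~\eqref{eq:pot} this function
equals $x(f)$ plus a constant on $L$. In particular it is increasing.

\begin{lemma}\label{lem:key}
If $e$ is a boundary edge and $g$ is an increasing function on $L$ with
mean $\bar g$, then
\[
  0\le\sum_{x\in L}(g(x)-\bar g)\,\chi_e(x)\le n^2 I_L(g).
\]
\end{lemma}

\begin{proof}
The lower bound is Fact FKG. For the upper bound let $\Phi(x)$ be the
total weight of the down-towers of $x$ minus the total weight of its
up-towers.

\Claim{1} $\sum_{x\in L}(g(x)-\bar g)\,\Phi(x)\le n^2I_L(g)$.
\smallskip

By the bijection the left side equals
$\sum w(T)\,(g(x+\one_T)-g(x))$, summed over all $x\in L$ and all
up-towers $T$ of $x$. Write each difference as a telescoping sum along
the flips of Lemma~\ref{lem:reverse}. Consider the pairs $(x,T)$ that
use a given flip $z\to z+\one_f$. The part of $T$ up to $f$ is the
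up-tower of $z$ starting at $f_1$. The part from $f$ on, read backwards,
is the down-tower of $z+\one_f$ starting at $f_k$. So $f_1$ and $f_k$
determine $T$, and hence $x$. Only $f_1=f_k=f$ gives weight~2. The flip
therefore receives total weight at most $|D|^2+1\le n^2$.
\qedclaim

\Claim{2} $\Phi-\chi_e$ is increasing on $L$.
\smallskip

Let $S(x)$ be the number of stuck cells, and let $S'(x)$ be the mirror
symmetric count. A free cell with $\kappa_x(f)\le1$ starts an up-tower
of weight $2-\kappa_x(f)$, unless it is stuck. Likewise a free cell with
$\kappa_x(f)\ge3$ starts a down-tower of weight $\kappa_x(f)-2$, unless
it is counted by $S'$. Hence
\[
  \Phi(x)=\sum_{f\in D}\big(\kappa_x(f)-2\big)+S(x)-S'(x).
\]
An edge between two free cells is counterclockwise for exactly one of
them. So the sum is a constant plus $\sum_{b}\chi_b(x)$, where $b$ ranges
over the boundary edges, including $e$. By mirror symmetry it remains to
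show that $S$ is increasing.

Let $f_1$ be stuck in $x$, with a walk $f_1,\dots,f_k$ that ends at the
fixed face $f_k$. Let $y\ge x$ in $L$ and $d=y-x\ge0$. On the blocking
edge of $f_i$ the value $\chi_x=1$ cannot increase, so~\eqref{eq:pot}
gives $d(f_i)\le d(f_{i+1})$. Since $d(f_k)=0$, all $d(f_i)$ vanish, and
the blocking edges keep their direction. On the other sides of $f_i$,
$i<k$, we have $\chi_x=0$, and~\eqref{eq:pot} gives $\chi_y\le\chi_x$.
They keep their direction too. Thus $f_1$ has the same walk in $y$ and
is stuck there.
\qedclaim

By Claim 2 and Fact FKG we have
$\sum(g-\bar g)\chi_e\le\sum(g-\bar g)\Phi$. Claim~1 completes the proof.
\end{proof}

\begin{proposition}\label{prop:iso}
Every increasing function $g$ on $L$ with mean $\bar g$ satisfies
\[
  \sum_{x\in L}|g(x)-\bar g|\le 2n^2\,|D|\;I_L(g).
\]
\end{proposition}

\begin{proof}
We use induction on $|D|$. If $D$ is empty, then $L$ has one element and
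both sides vanish. Otherwise there is a boundary edge $e$, because outer
faces are fixed. Let $f$ be its free cell and split $L$ into the sets
$L_i=\{x\in L:\chi_e(x)=i\}$, $i=0,1$. Each nonempty $L_i$ arises from
$L$ by fixing the potential of $f$. With $\bar g_i$ the mean of $g$ on
$L_i$ we get
\[
  \sum_{x\in L_i}|g(x)-\bar g|
  \le\sum_{x\in L_i}|g(x)-\bar g_i|
     +\Big|\sum_{x\in L_i}(g(x)-\bar g)\Big|
  \le 2n^2(|D|-1)\,I_{L_i}(g)+n^2I_L(g).
\]
Here the first term is bounded by induction. The second has the same
value for $i=0$ and $i=1$ and is bounded by Lemma~\ref{lem:key}. Now sum
over $i$ and use $I_{L_0}(g)+I_{L_1}(g)\le I_L(g)$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

Run $M_2$ from all initial states with the same random choices. Let
$X_t$ and $Y_t$ be the copies started at $\hat0$ and $\hat1$. By Fact~M
all other copies stay between them, including one started from the
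uniform distribution. The distance from uniformity at time $t$ is
therefore at most
\[
  \Pr(X_t\ne Y_t)\le\mathbb{E}\big[\rho(Y_t)-\rho(X_t)\big]=:\delta_t .
\]
We have $\delta_t=\sum_x g_t(x)\rho(x)$, where
\[
  g_t(x)=P^t(\hat1,x)-P^t(\hat0,x)=P^t(x,\hat1)-P^t(x,\hat0).
\]
The first expression shows that $g_t$ has mean 0. The second, together
with Fact~M, shows that $g_t$ is increasing. Proposition~\ref{prop:iso},
with all cells free, yields
\[
  \delta_t\le n^2\sum_x|g_t(x)|\le 2n^5 I_\Omega(g_t).
\]
For each flip $x\to y=x+\one_f$, a step of the chain moves the net mass
$(g_t(y)-g_t(x))/(2N)$ from $y$ to $x$. Since $\rho(y)-\rho(x)=1$, it
follows that
\[
  \delta_t-\delta_{t+1}=\frac{I_\Omega(g_t)}{2N}\ge\frac{\delta_t}{4Nn^5}.
\]
As $\delta_0\le n^2$, we obtain $\delta_t\le n^2\exp(-t/(4Nn^5))$. This
is at most $1/4$ for $t\ge4Nn^5\ln(4n^2)$.
\qed

\end{document}
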